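\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[On the Weyl law for complex potentials]{On the Weyl law for Schr\"odinger operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider Schr\"odinger operators on $\R^d$ whose complex potential varies slowly and decays more slowly than the Coulomb potential. We prove that the sum of imaginary parts of the eigenvalues near the positive half-line is asymptotically at most its phase space value, and that equality holds after almost every perturbation from the Schwartz class. Thus the eigenvalues typically accumulate at positive energies according to the Weyl law. We also obtain a semiclassical Weyl law in an essentially optimal range of energies. It shows that the violation of locality discussed by Cuenin and Frank is typical.
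\end{abstract}

\section{Introduction}

Let $V:\R^d\to\C$, $d\geq1$, be a bounded function tending to zero at infinity. This paper is concerned with the operator
$$
H=-\Delta+V(x)
$$
in $L^2(\R^d)$. Its spectrum outside $\R_+=[0,\infty)$ consists of isolated eigenvalues $\lambda_j$, which we repeat according to algebraic multiplicity. We write $\jx=(1+|x|^2)^{1/2}$ and $s_+=\max(s,0)$. The volume of the unit ball is $v_d$.

For real $V$, the Lieb--Thirring inequalities bound eigenvalue sums by phase space integrals. The Weyl law says that such integrals also give the true asymptotics, both in the semiclassical limit and, for slowly decaying $V$, near the essential spectrum \cite[Section XIII.15]{RS}. For complex $V$ the bounds have been studied intensively. Our subject is the asymptotics.

If $|V|\leq C\jx^{-\alpha}$ with $\alpha>1$, then the eigenvalues lie in a disk; see \cite{AAD} for $d=1$ and \cite{S2} in general. On the half-line, Safronov \cite{S1} deduced from a trace formula that such decay makes the series $\sum|\Im\sqrt{\lambda_j}|$ converge. This was refined in \cite{GS}.

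Less is known for $\alpha<1$. The papers \cite{LS}, \cite{DHK}, \cite{FS} and \cite{F} give conditions for the convergence of
\begin{equation}\label{series}
\sum_{a<\Re\lambda_j<b}|\Im\lambda_j|^\gamma ,\qquad 0<a<b<\infty .
\end{equation}
Lower bounds come from specially constructed potentials, made of widely separated bumps \cite{B}, \cite{BC}, \cite{Cu}. As far as we know, no asymptotic formula describes the accumulation of eigenvalues at positive energies. Such a formula cannot hold for every potential. For instance, $V=i\jx^{-\alpha}$ is dilation analytic, so its eigenvalues do not accumulate at any positive energy, by the argument of \cite{AC}.

We show that this example is exceptional. Fix $\phi\in C_0^\infty(\R^d)$ with $\phi\geq0$ and $\sum_{j\in\Z^d}\phi(x-j)=1$, and fix $c_0>0$, as small as one likes. Put
\begin{equation}\label{q}
q_\omega(x)=\sum_{k=0}^\infty\sum_{j\in\Z^d}c_{kj}\,\omega_{kj}\,\phi(2^kx-j),\qquad
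c_{kj}=c_0\,e^{-\log^2(2^k+|j|)},
\end{equation}
where the $\omega_{kj}$ are independent and uniformly distributed in the unit disk of $\C$. The functions $q_\omega$ form a compact subset of the Schwartz class. Set also
$$
L_{a,b}=(2\pi)^{-d}v_d\,(b^{d/2}-a^{d/2}).
$$

\begin{theorem}\label{main}
Let $0<\alpha<1$ and $\mu>0$. Let $V=V_1+V_2$, where $V_1\in C^1$ and
$$
|V_1|\leq C\jx^{-\alpha},\qquad |\nabla V_1|\leq C\jx^{-2\alpha-\mu},\qquad |V_2|\leq C\jx^{-\alpha-\mu}.
$$

{\rm (1)} For all $0<a<b$, the eigenvalues of $-\Delta+V$ satisfy
$$
\sum_{a<\Re\lambda_j<b}(\Im\lambda_j-t)_+\leq L_{a,b}\int(\Im V-t)_+\,dx+o(t^{1-d/\alpha}),\qquad t\to+0.
$$

{\rm (2)} There is $\theta=\theta(d,\alpha,\mu)>0$ such that, for almost every $\omega$ and all $0<a<b$, the eigenvalues of $-\Delta+V+q_\omega$ satisfy
$$
\sum_{a<\Re\lambda_j<b}(\Im\lambda_j-t)_+= L_{a,b}\int(\Im V-t)_+\,dx+O(t^{1-d/\alpha+\theta}),\qquad t\to+0.
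$$
\end{theorem}

The corresponding statements for the lower half-plane follow by complex conjugation.

\begin{corollary}\label{count}
Suppose in addition that $\Im V(x)=(v(x/|x|)+o(1))|x|^{-\alpha}$ as $|x|\to\infty$, with a continuous function $v$. Then, almost surely, the eigenvalues of $-\Delta+V+q_\omega$ satisfy
$$
\lim_{t\to+0}t^{d/\alpha}\,\#\{j:\ a<\Re\lambda_j<b,\ \Im\lambda_j>t\}=\frac{L_{a,b}}{d}\int_{S^{d-1}}v_+^{d/\alpha}
$$
for all $0<a<b$. If $v\not\equiv0$, then \eqref{series} converges if and only if $\gamma>d/\alpha$.
\end{corollary}

By \cite{S2}, this formula fails for every $\alpha>1$ when $v_+\not\equiv0$ and $a$ is large. So the Coulomb rate, which appears in \cite{S1} as a sufficient condition for the convergence of $\sum|\Im\sqrt{\lambda_j}|$, is the threshold for the Weyl law in every dimension. We do not treat the borderline case $\alpha=1$.

\bigskip

Our second result concerns the eigenvalues $E_j$ of $-h^2\Delta+V$ and the sums
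$$
\Sigma_{\gamma,\sigma}(h)=\sum_j F(E_j),\qquad F(z)=|z|^{-\sigma}\dist(z,\R_+)^{\gamma+\sigma}.
$$
Starting from \cite{FLLS}, Demuth, Hansmann and Katriel \cite{DHK} proved that
\begin{equation}\label{DHK}
\Sigma_{\gamma,\sigma}(h)\leq C_{\gamma,\sigma,d}\,h^{-d}\int|V|^{\gamma+d/2}dx,\qquad \gamma\geq1,\quad \sigma>d/2 .
\end{equation}
For $\sigma\leq d/2$ the sum can be much larger than $h^{-d}$. This was shown in \cite{BS} and \cite{BP} for $i$ times the characteristic function of an interval or a ball. Cuenin and Frank \cite{CF} call this effect a violation of locality. They ask whether it occurs for generic potentials, how the power of $h$ depends on $V$, and what explains the threshold $\sigma=d/2$.

\begin{theorem}\label{semi}
Let $V$ be a Lipschitz function tending to zero at infinity. Let $V_\omega=V+q_\omega$, and let $E_j$ be the eigenvalues of $-h^2\Delta+V_\omega$. For any $t,\eta\in(0,1)$ there are $C,\theta>0$ such that, for each $h\in(0,1)$, the following holds with probability at least $1-Ch^\theta$:
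$$
\Bigl|\sum_jf(E_j)-\frac1{(2\pi h)^d}\iint f(|\xi|^2+V_\omega(x))\,dx\,d\xi\Bigr|\leq C\,h^{-d+\theta}\,\cE^{d/2}
$$
for all $1\leq\cE\leq h^{-2+\eta}$ and all $f$ with $|f|+|\nabla f|\leq1$ supported in the set $\{|z|\leq\cE,\ \dist(z,\R_+)\geq t\}$.
\end{theorem}

The range of $\cE$ is optimal up to $\eta$. Indeed, for compactly supported $V$ all eigenvalues satisfy $|E_j|\leq Ch^{-2}$ (see Section~4).

\begin{corollary}\label{local}
Let $V$ be a compactly supported Lipschitz function, $\gamma>0$ and $\sigma\geq0$. Then the sums for $V_\omega$ have the following behavior as $h\to0$, where limits and terms $o(1)$ are understood in probability.

{\rm (1)} If $\sigma>d/2$ and $\gamma>1$, then $(2\pi h)^d\,\Sigma_{\gamma,\sigma}(h)\to\iint F(|\xi|^2+V_\omega)\,dx\,d\xi$.

{\rm (2)} If $\sigma=d/2$, then
$$
(2\pi h)^d\,\Sigma_{\gamma,\sigma}(h)\geq(1-o(1))\,d\,v_d\log(1/h)\int|\Im V_\omega|^{\gamma+\sigma}dx.
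$$

{\rm (3)} If $\sigma<d/2$, then $\Sigma_{\gamma,\sigma}(h)\geq h^{-2d+2\sigma+o(1)}$. If also $\gamma+\sigma>1+d/2$, then $\Sigma_{\gamma,\sigma}(h)= h^{-2d+2\sigma+o(1)}$.
\end{corollary}

Thus the violation is typical, and the typical power of $h$ in the last case does not depend on $V$. The threshold $\sigma=d/2$ is the point where the phase space integral begins to diverge. The eigenvalues follow this divergent integral almost up to the energy $h^{-2}$.

The discovery that a small random perturbation can restore the Weyl law is due to Hager \cite{Ha} and Hager--Sj\"ostrand \cite{HS}. The closest works are \cite{Sj1} on random multiplicative perturbations, \cite{BMS} on large eigenvalues on compact manifolds, and \cite{Sj2} on resonances. For bounded $\cE$, Theorem~\ref{semi} is a variant of these results. The new point is that the imaginary part of the potential may be only slightly larger than the inverse of the length on which it varies. This is what is needed to reach all $\alpha<1$ and all $\cE\leq h^{-2+\eta}$.

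The proof compares a perturbation determinant with that of a normal operator, as in the theory of random matrices \cite{TV}. The normal operator is built from the basis of Coifman and Meyer \cite{CM}. The idea of exploiting the symmetry of the resolvent kernel is taken from \cite{Sj1}, and the use of plurisubharmonicity for generic lower bounds goes back to Christiansen \cite{Ch}. The main step is to show that the resolvent is under control at the perturbation for which the determinant is largest, much as in pivoting for symmetric matrices.

\section{Proof of a local Weyl law}

{\it 1.} We begin with notation and with the statement from which both theorems follow. The transpose of an operator is $X^tf=\overline{X^*\bar f}$, and $X$ is called symmetric if $X^t=X$. We use two facts about determinants. If $X-I$ has rank at most $m$, then $|\det X|\leq\|X\|^m$. If $X$ and $Y$ are invertible, depend smoothly on a parameter, and $X-Y$ has bounded rank, then
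\begin{equation}\label{dlog}
(\log\det XY^{-1})'=\tr(X^{-1}X'-Y^{-1}Y').
\end{equation}

Fix $A\geq1$ and $\kappa>0$. Let $R$ be large, put $\delta=R^{-\kappa}$, and let $\eps$ and $z_0\in\C$ satisfy
\begin{equation}\label{H1}
\delta^{-2}R^{-1}\leq\eps\leq1,\qquad A^{-1}\leq|z_0|\leq A,\qquad \dist(z_0,\R_+)\geq4\eps .
\end{equation}
The phase space volume relevant to the disk $\Omega=\{|z-z_0|<\eps\}$ will be of order
$$
n=\eps R^d .
$$
We consider potentials $V$, tending to zero at infinity, for which there is a Lipschitz function $U$ with
\begin{gather}
|V|\leq A,\quad |U|\leq\tfrac12|z_0|+A\eps\quad\text{on }\R^d,\qquad |V|,|U|\leq\eps\quad\text{for }|x|\geq AR,\label{H2}\\
|\nabla U|\leq\delta^2\eps^2,\qquad \int(|V-U|-\delta\eps)_+\,dx\leq\delta^{d+3}n .\label{H3}
\end{gather}
Define the discrepancy
$$
\cD(V)=\sup_f\Bigl|\s\!\!\!\sum_jf(\lambda_j)-(2\pi)^{-d}\iint f(|\xi|^2+V(x))\,dx\,d\xi\Bigr|,
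$$
where the supremum is over all $f$ supported in $\{|z-z_0|\leq\eps/2\}$ with $|\nabla f|\leq1/\eps$. It depends continuously on $V$ in the uniform norm.

Given $\tau>0$, put $\phi_j(x)=\phi(x/\tau-j)$, $\cJ=\{j\in\Z^d:|\tau j|\leq3AR\}$ and $J=\#\cJ$. For $\zeta\in\C^{\cJ}$ let $\|\zeta\|=\max|\zeta_j|$ and
$$
p_\zeta=r\sum_{j\in\cJ}\zeta_j\phi_j,\qquad r=\exp(-\delta^{-1/2}).
$$

\begin{proposition}\label{prop}
There are $\tau_0\in(0,1]$, $R_0$ and $C$, depending only on $d,\phi,A,\kappa$, with the following property. If $R\geq R_0$, $\tau_0/2<\tau\leq\tau_0$, conditions \eqref{H1}--\eqref{H3} hold, and $\zeta$ is uniformly distributed in $\{\|\zeta\|\leq1\}$, then
$$
\E\,\cD(V+p_\zeta)\leq C\delta^{1/4}n .
$$
\end{proposition}

In the rest of this section $H=-\Delta+V+p_\zeta$, $\|\zeta\|\leq3$ and $z\in\Omega$. We take $R$ so large that $3r\leq\delta\eps$ and $\log R\leq\delta^{-1/2}$. Note that $1/\eps\leq R$. The letter $C$ denotes constants depending only on $d,\phi,A,\kappa$.

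\medskip

{\it 2.} We construct a normal operator close to $H$. Fix a smooth real function $\vartheta$ on $[0,1/2]$ with $\vartheta(0)=\pi/4$ and $\vartheta(1/2)=0$. For $u\in L^2(\R)$, $k\in\Z$ and $0<s<1/2$, put
\begin{align*}
(\cF u)(k+s)&=\cos\vartheta(s)\,u(k+s)+\sin\vartheta(s)\,u(k-s),\\
(\cF u)(k-s)&=\cos\vartheta(s)\,u(k-s)-\sin\vartheta(s)\,u(k+s).
\end{align*}
The operator $\cF$ is real and unitary. It maps $H^1(\R)$ onto the space of functions in $\bigoplus_kH^1(k,k+1)$ that vanish at the right end of each interval. Inside the intervals, $(\cF u)'=\cF_1u'+\cF_2u$, where $\cF_1$ is unitary and $\cF_2$ is bounded.

From now on $\cF$ denotes the tensor product of $d$ such operators, rescaled to the lattice of cubes $Q$ of side
$$
\ell=(\delta\eps)^{-1}\leq\delta R .
$$
Let $-\Delta_Q$ be the Laplacian in $Q$ with the Neumann condition at the left end and the Dirichlet condition at the right end of each variable. Put $N_0=\cF^{-1}\bigl(\bigoplus_Q-\Delta_Q\bigr)\cF$. The form domain of $N_0$ is $H^1(\R^d)$. The formula for $(\cF u)'$ gives
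\begin{equation}\label{form}
|(N_0u,w)-(\nabla u,\nabla w)|\leq C\ell^{-1}\bigl(\|\nabla u\|\|w\|+\|u\|\|\nabla w\|+\|u\|\|w\|\bigr).
\end{equation}
The operator $N_0$ has an orthonormal basis of real eigenfunctions $e_{Q,m}$, $m\in\{0,1,\dots\}^d$. Its eigenvalues are $|\xi_m|^2$, where $\xi_m=\pi\ell^{-1}(m_i+\frac12)_{i=1}^d$. Each $e_{Q,m}$ is bounded by $C\ell^{-d/2}$ and supported in the doubled cube $2Q$.

Let $U_Q$ be the value of $U$ at the center of $Q$, and let $U_\Box$ be the function equal to $U_Q$ on $Q$. The normal operator $N=N_0+\cF^{-1}U_\Box\cF$ has the eigenfunctions $e_{Q,m}$ and the eigenvalues
$$
\nu=\nu_{Q,m}=|\xi_m|^2+U_Q .
$$
The operator $\cF$ preserves the space $L^2$ of each cube of side $\ell$ centered at a vertex of the lattice. On such a cube, $U$ and $U_\Box$ differ from one and the same constant by at most $C\ell\delta^2\eps^2$. Hence
\begin{equation}\label{pot}
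\|\cF^{-1}U_\Box\cF-U\|\leq C\delta\eps .
\end{equation}

We also need to count the numbers $\nu$. Let $|w|\leq\frac34|z_0|+A\eps$ and $s\geq\eps$, and put $O=\{\xi:\ ||\xi|^2+w-z_0|\leq s\}$. Then
\begin{equation}\label{vol}
|O|+\ell^{-d}\,\#\{m:\xi_m\in O\}\leq Cs(1+s)^{d/2}.
\end{equation}
If $s\geq(16A^2)^{-1}$, this holds because $O$ lies in a ball of radius $C(1+s)^{1/2}$. Otherwise $|w-z_0|\geq3/(16A)$, so $|\xi|^2\geq1/(8A)$ on $O$. Then $O$ lies in a spherical shell of bounded radius and of thickness $Cs$, and $\ell^{-1}\leq s$. This gives \eqref{vol} again.

\medskip

{\it 3.} Put $\Lambda=|N-z_0|+\eps$. This is a real positive operator with form domain $H^1$, and by \eqref{form}
\begin{equation}\label{Lam}
\|\Lambda^{-1/2}\|_{L^2\to H^1}\leq C\eps^{-1/2},\qquad\|\Lambda^{1/2}\|_{H^1\to L^2}\leq C .
\end{equation}
Consider the bounded symmetric operators
$$
T=T(z,\zeta)=\Lambda^{-1/2}(H-z)\Lambda^{-1/2},\qquad T_0=(N-z)\Lambda^{-1}.
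$$
We claim that
\begin{equation}\label{split}
T=T_0+K'+K'',\qquad\|K'\|\leq C\delta,\quad\rank K''\leq C\delta n,\quad\|K''\|\leq CR,
\end{equation}
where $K'$ and $K''$ are symmetric and independent of $z$, and $K''$ is independent of $\zeta$.

Write $V-U=V'+W$ with $|V'|\leq\delta\eps$ and $|W|=(|V-U|-\delta\eps)_+$. By \eqref{form}, \eqref{pot} and \eqref{Lam}, the operator $T-T_0$ differs from $K_W=\Lambda^{-1/2}W\Lambda^{-1/2}$ by an operator of norm at most $C\delta$.

Put $Y=|W|^{1/2}\Lambda^{-1/2}$. Let $\Pi_0$ be the spectral projection of $\Lambda$ for the interval $[0,C_0/\delta]$, where $C_0$ is so large that $\|Y(I-\Pi_0)\|\leq\delta^{1/2}/2$. Split this interval dyadically and apply \eqref{vol} and \eqref{H3}. We obtain
$$
\|Y\Pi_0\|_{{\mathfrak S}_2}^2=\sum_{|\nu-z_0|+\eps\leq C_0/\delta}\frac{\int|W|e_{Q,m}^2\,dx}{|\nu-z_0|+\eps}
\leq C\delta^{-d/2}\log R\int|W|\,dx\leq C\delta^2n .
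$$
Therefore the spectral projection $\Pi$ of $Y^*Y$ for $(\delta,\infty)$ has rank at most $C\delta n$. This projection is real, and $\|(I-\Pi)K_W(I-\Pi)\|\leq\delta$. So \eqref{split} holds with $K''=K_W-(I-\Pi)K_W(I-\Pi)$.

\medskip

{\it 4.} We now introduce the determinant. Let $P$ be the projection onto the span of those $e_{Q,m}$ for which $|\nu-z_0|\leq2\eps$. By \eqref{H1} and \eqref{H2}, only cubes centered in the ball $|x|\leq AR$ contribute. Hence $\rank P\leq Cn$ by \eqref{vol}. The eigenvalues of $T_0$ have modulus at most $1$, and on the range of $I-P$ their modulus is at least $1/3$. Thus, for large $R$,
$$
S=T_0(I-P)+P+K'
$$
is symmetric, $\|S^{-1}\|\leq4$, and $\rank(T-S)\leq Cn$. Define
$$
D(z,\zeta)=\det TS^{-1},\qquad D_0(z)=\prod_{|\nu-z_0|\leq2\eps}\frac{\nu-z}{|\nu-z_0|+\eps}.
$$

The function $D$ is analytic in $(z,\zeta)$, and its zeros in $z$ are the eigenvalues of $H$ with their algebraic multiplicities. To see this, integrate \eqref{dlog} in $z$ over a small circle. The term $S^{-1}\partial_zS$ is analytic and contributes nothing. The term $T^{-1}\partial_zT=-\Lambda^{1/2}(H-z)^{-1}\Lambda^{-1/2}$ gives the trace of the Riesz projection. Consequently, for $f\in C_0^\infty(\Omega)$,
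\begin{equation}\label{green}
\sum_jf(\lambda_j)-\sum_\nu f(\nu)=\frac1{2\pi}\int_\Omega u\,\Delta f,\qquad u=\log|D|-\log|D_0| .
\end{equation}

Denote the mean value over $z\in\Omega$ by $\langle\,\cdot\,\rangle_\Omega$. We claim that there are non-negative functions $\rho(z)$ and $m(z)$, independent of $\zeta$, such that
\begin{gather}
-\rho-m\log_+\|T^{-1}\|\leq u\leq\rho,\label{two}\\
\langle\rho\rangle_\Omega\leq C\delta^{1/2}n,\qquad\langle m\rangle_\Omega\leq C\delta n,\qquad m\leq Cn.\label{mean}
\end{gather}
Here $\|T^{-1}\|=\infty$ if $T$ is not invertible.

Let $P_z\leq P$ be the projection corresponding to $|\nu-z|\leq\delta^{1/2}\eps$. Put $m(z)=\rank P_z+\rank K''$. Each $\nu$ contributes at most $\delta$ to the mean of $\rank P_z$, so $m$ satisfies \eqref{mean}. For $0\leq s\leq1$ set
$$
S_s=T_0(I-P)+P+sK',\qquad\tilde S_s=T_0(I-P_z)+P_z+sK' .
$$
Then $\|S_s^{-1}\|\leq4$, $\|\tilde S_s^{-1}\|\leq C\delta^{-1/2}$ and $\rank(\tilde S_s-S_s)\leq Cn$. By \eqref{dlog},
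$$
|\partial_s\log\det\tilde S_sS_s^{-1}|=|\tr(\tilde S_s^{-1}-S_s^{-1})K'|\leq C\delta^{1/2}n .
$$
At $s=0$ this determinant is the product $D_0$ with the factors corresponding to $P_z$ omitted. Therefore
$$
\bigl|\log|\det\tilde S_1S^{-1}|-\log|D_0|\bigr|\leq C\delta^{1/2}n+\sum_{|\nu-z|\leq\delta^{1/2}\eps}\log\frac{3\eps}{|\nu-z|}.
$$
The mean of the last sum is at most $Cn\delta\log(1/\delta)$. Finally, $T-\tilde S_1$ has rank at most $m$, while $\|T\|\leq CR$ and $\|\tilde S_1\|\leq2$. Hence
$$
-m\log(2\|T^{-1}\|)\leq\log|\det T\tilde S_1^{-1}|\leq Cm\log R .
$$
Since $D=\det(T\tilde S_1^{-1})\det(\tilde S_1S^{-1})$, this proves \eqref{two} and \eqref{mean}.

\medskip

{\it 5.} The next step is to bound the resolvent by derivatives of the determinant. Write $\partial_j=\partial/\partial\zeta_j$. We show that, if $\tau_0$ is small enough and $D(z,\zeta)\neq0$, then
\begin{equation}\label{key}
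\|T^{-1}\|\leq R^C\Bigl(1+r^{-1}\max_{i,j\in\cJ}|\partial_i\partial_j\log D|^{1/2}\Bigr).
\end{equation}

The operators $\Gamma=T^{-1}-S^{-1}$ and $G=\Lambda^{-1/2}\Gamma\Lambda^{-1/2}$ are symmetric and have rank at most $Cn$. So the integral kernel of $G$ satisfies $G(x,y)=G(y,x)$. Put $g=\|G\|_{{\mathfrak S}_2}$. By \eqref{Lam},
\begin{equation}\label{GR}
\|(H-z)^{-1}-G\|_{L^2\to H^1}\leq CR .
\end{equation}
Applying the resolvent identity twice, with a fixed large negative spectral parameter, we get $\|(H-z)^{-1}\|_{H^{-1}\to H^1}\leq C(1+\|(H-z)^{-1}\|)$. Together with \eqref{Lam} and \eqref{GR} this gives
\begin{equation}\label{Tg}
\|T^{-1}\|+\|\Gamma\|\leq C(g+R).
\end{equation}
It is therefore enough to estimate $g$. We may assume that $g$ exceeds a large fixed power of $R$.

We have $\partial_jT=\partial_jS=rB_j$, where $B_j=\Lambda^{-1/2}\phi_j\Lambda^{-1/2}$ and $\|B_j\|\leq R$. By \eqref{dlog}, $\partial_j\log D=r\tr\Gamma B_j$. Moreover,
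$$
\partial_i\Gamma=-r(\Gamma B_i\Gamma+\Gamma B_iS^{-1}+S^{-1}B_i\Gamma).
$$
The symmetry of the kernel and \eqref{Tg} now give
\begin{equation}\label{hess}
-r^{-2}\partial_i\partial_j\log D=\iint\phi_j(x)\phi_i(y)\,G(x,y)^2\,dx\,dy+O(R^Cg).
\end{equation}

We must show that these integrals cannot all be small. Let $w=(H-z)^{-1}f$ with $f\in L^2$. Since the potential and $z$ are bounded,
$$
\|\nabla w\|\leq C(\|w\|+\|f\|).
$$
Let $\chi$ be a smooth cutoff, equal to $0$ for $|x|\leq AR$ and to $1$ for $|x|\geq2AR$, with $|\nabla\chi|+|\Delta\chi|\leq C/R$. Then
$$
(-\Delta-z)(\chi w)=\chi f-(V+p_\zeta)\chi w-2\nabla\chi\cdot\nabla w-w\Delta\chi .
$$
Here $\dist(z,\R_+)\geq3\eps$, while $|V+p_\zeta|\leq2\eps$ on the support of $\chi$. Since $(\eps R)^{-1}\leq\delta^2$, it follows that
$$
\|\chi w\|\leq C\delta^2\|w\|+CR\|f\| .
$$
In both estimates we replace $w$ by $Gf$, using \eqref{GR}. We then square and sum over an orthonormal basis of $(\ker G)^\perp$, which has at most $CR^d$ elements. By the assumption on $g$, the result is
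$$
\|\nabla_xG\|_{L^2(\R^{2d})}\leq C_1g,\qquad\|\chi(x)G\|_{L^2(\R^{2d})}\leq g/4 ,
$$
where $C_1$ does not depend on $\tau$. By symmetry, the same bounds hold in the variable $y$.

Thus the function $G(x,y)^2$ satisfies $\|\nabla(G^2)\|_{L^1}\leq4C_1g^2$. The integral of $|G^2|$ over the set $\{|x|,|y|\leq2AR\}$ is at least $\frac78g^2$. On this set the functions $\Phi_{ij}=\phi_j(x)\phi_i(y)$, $i,j\in\cJ$, sum to $1$. They are supported in cubes $Q_{ij}\subset\R^{2d}$ of side $C\tau$ with bounded overlap. Comparing $G^2$ with its mean over $Q_{ij}$ and using the Poincar\'e inequality in $L^1$, we get
$$
\iint\Phi_{ij}|G^2|\leq\Bigl|\iint\Phi_{ij}G^2\Bigr|+C\tau\iint_{Q_{ij}}|\nabla(G^2)| .
$$
We sum over $i$ and $j$ and fix $\tau_0$ small enough. This yields
$$
g^2\leq2\sum_{i,j\in\cJ}\Bigl|\iint\Phi_{ij}G^2\Bigr| .
$$
Since $J\leq CR^d$, this inequality, \eqref{hess} and \eqref{Tg} imply \eqref{key}.

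\medskip

{\it 6.} Fix $z\in\Omega$ with $D(z,0)\neq0$ and $D_0(z)\neq0$. This excludes only finitely many points. By \eqref{two}, the function $\zeta\mapsto\rho-u$ is non-negative, and it is plurisuperharmonic. Put
$$
\mathcal M(s)=\max_{\|\zeta\|\leq s}|D(z,\zeta)| .
$$
Let $\zeta^*$ be a point where $\mathcal M(1/J)$ is attained, and set $M=\rho-u(z,\zeta^*)$. Then $0\leq M<\infty$.

By the three circles theorem, $\log\mathcal M(s)$ is a convex function of $\log s$. By the upper bound in \eqref{two}, $\mathcal M(e/J)\leq e^M\mathcal M(1/J)$. Hence
$$
\mathcal M\bigl((1+s)/J\bigr)\leq\mathcal M(e^s/J)\leq e\,\mathcal M(1/J)\qquad\text{for }s=(1+M)^{-1}.
$$
So $|D|\leq e|D(z,\zeta^*)|$ on the polydisk of radius $J^{-1}(1+M)^{-1}$ centered at $\zeta^*$. The Cauchy estimates give $|\partial_i\partial_j\log D|\leq CJ^2(1+M)^2$ at $\zeta^*$. We insert this into \eqref{key} and use the lower bound in \eqref{two}:
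$$
M\leq2\rho+Cm\log\frac{R(1+M)}r .
$$
For $k\geq1$ one has $k\log(1+M)\leq M/2+k\log(2k)$. Since $m\leq CR^d$ and $\log(R/r)\leq2\delta^{-1/2}$, we conclude that
$$
M\leq4\rho+C\delta^{-1/2}m .
$$

The polydisk of radius $1+1/J$ centered at $\zeta^*$ contains $\{\|\zeta\|\leq1\}$ and lies in $\{\|\zeta\|<3\}$. Its volume exceeds that of $\{\|\zeta\|\leq1\}$ by the factor $(1+1/J)^{2J}\leq e^2$. The mean value inequality for the non-negative function $\rho-u$ therefore gives $\E(\rho-u)\leq e^2M$. Now $|u|\leq\rho+(\rho-u)$, so \eqref{mean} implies
\begin{equation}\label{L1}
\E\,\langle|u|\rangle_\Omega\leq C\delta^{1/2}n .
\end{equation}

\medskip

{\it 7.} Let $f$ be as in the definition of $\cD$, and let $f_s$ be its mollification at scale $s\eps$, where $s=\delta^{1/4}$. Then $|\Delta f_s|\leq Cs^{-1}\eps^{-2}$ and $|f-f_s|\leq s\psi$. Here $\psi\in C_0^\infty(\Omega)$ is a fixed cutoff with $0\leq\psi\leq1$ and $|\Delta\psi|\leq C\eps^{-2}$. Applying \eqref{green} to $f_s$ and to $\psi$, we find
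\begin{equation}\label{lip}
\Bigl|\sum_jf(\lambda_j)-\sum_\nu f(\nu)\Bigr|\leq C\bigl(\delta^{1/4}n+\delta^{-1/4}\langle|u|\rangle_\Omega\bigr).
\end{equation}

It remains to evaluate $\sum f(\nu)$. Put $I(w)=(2\pi)^{-d}\int f(|\xi|^2+w)\,d\xi$. The points $\xi_m$ are the centers of cells of side $\pi/\ell$ that tile an orthant. On each cell $f(|\xi|^2+U_Q)$ oscillates by at most $C\delta$. By \eqref{vol}, it vanishes on all but $C\eps\ell^d$ cells. Summing over the cubes centered in $|x|\leq AR$, we obtain
$$
\sum_\nu f(\nu)=\int I(U_\Box(x))\,dx+O(\delta n).
$$
The function $I$ is bounded on bounded sets, and $|\nabla I(w)|\leq C$ for $|w|\leq\frac34|z_0|+A\eps$ by \eqref{vol}. Hence
$$
|I(V+p_\zeta)-I(U_\Box)|\leq C|V+p_\zeta-U_\Box| .
$$
The left side vanishes for $|x|\geq2AR$. By \eqref{H3}, the integral of the right side over $|x|\leq2AR$ is $O(\delta n)$. So $\cD(V+p_\zeta)$ is bounded by a constant times the right side of \eqref{lip}. In view of \eqref{L1}, Proposition~\ref{prop} is proved. $\Box$

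\section{Proof of Theorem~\ref{main}}

{\it 1.} We first explain how to find the perturbation $p_\zeta$ inside $q_\omega$. Fix $k$, a finite set $\cJ$, and numbers $r_j>0$ with $\sum_{j\in\cJ}r_j\leq1$. Let $\omega'_{kj}$ be uniform in the disk of radius $1+r_j$, and let $\zeta_j$ be uniform in the unit disk, all of them independent. On the unit disk, the density of $\omega'_{kj}+r_j\zeta_j$ equals $(1+r_j)^{-2}$ times the density of $\omega_{kj}$. Consequently, for every non-negative continuous functional $\Psi$,
\begin{equation}\label{transfer}
\E\,\Psi(q_\omega)\leq e^2\sup_{\omega'}\E\,\Psi\Bigl(q_{\omega'}+\sum_{j\in\cJ}r_jc_{kj}\zeta_j\phi(2^kx-j)\Bigr).
\end{equation}
The supremum is over all sequences $\omega'$ bounded by $2$. The corresponding functions $q_{\omega'}$ form a bounded subset of the Schwartz class.

\medskip

{\it 2.} We may assume that $\mu\leq1-\alpha$. Put
$$
\kappa=\frac{\mu(1-\alpha)}{5(d+3)},\qquad\theta=\frac{\kappa}{16\alpha}.
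$$
Let $a/2\leq\Re z_0\leq2b$, let $\eps=\Im z_0/4$ be small and positive, and put $R=\eps^{-1/\alpha}$. We check the hypotheses of Proposition~\ref{prop} for $V+q_{\omega'}$.

Let $R_1=R^{1-\mu/4}$ and $U(x)=V_1(x)\chi(x/R_1)$, where $\chi$ is smooth, vanishes for $|x|\leq1$ and equals $1$ for $|x|\geq2$. Conditions \eqref{H1} and \eqref{H2} hold if $A$ is large and $\eps$ is small. Next,
\begin{gather*}
|\nabla U|\leq CR_1^{-2\alpha-\mu}\leq C\eps^2R^{-\mu/2},\\
|V+q_{\omega'}-U|\leq CR_1^{-\alpha-\mu}\leq C\eps R^{-\mu/2}\qquad\text{for }|x|\geq2R_1,\\
\int_{|x|\leq2R_1}|V+q_{\omega'}-U|\,dx\leq CR_1^{d-\alpha}=CnR^{-\mu(d-\alpha)/4}.
\end{gather*}
By the choice of $\kappa$, these bounds imply \eqref{H3} for large $R$.

Choose $k$ so that $\tau=2^{-k}\in(\tau_0/2,\tau_0]$, and put $r_j=r/c_{kj}$. For $j\in\cJ$ we have $c_{kj}\geq c_0e^{-C\log^2R}$, so $\sum r_j\leq1$ for large $R$. Proposition~\ref{prop} and \eqref{transfer} give
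\begin{equation}\label{disc}
\E\,\cD(V+q_\omega)\leq C\eps^{1-d/\alpha+4\theta}.
\end{equation}
For any fixed disk in the upper half-plane, $\cD(V+q_\omega)$ is bounded uniformly in $\omega$, by continuity and compactness. So we may use \eqref{disc} for any finite number of larger disks as well.

\medskip

{\it 3.} Let $M_0=1+\sup_\omega\|V+q_\omega\|_\infty$. All eigenvalues satisfy $|\Im\lambda_j|\leq M_0$. Take a Whitney covering of the set $\{a/2\leq\Re z\leq2b,\ 0<\Im z\leq M_0\}$ by disks $|z-z_i|<\eps_i/2$ centered in this set, with $\eps_i=\Im z_i/4$. There are $O(2^l)$ disks with $2^{-l-1}<\eps_i\leq2^{-l}$. Take a subordinate partition of unity $\chi_i$ with $|\nabla\chi_i|\leq C/\eps_i$, and let $\cD_i$ be the discrepancy of $V+q_\omega$ for the $i$-th disk.

Suppose that $\Phi$ is supported in $\{a/2\leq\Re z\leq2b,\ \Im z\geq t\}$ and that $|\nabla\Phi|\leq1$ for $\Im z\leq2M_0$. Then $|\Phi|\leq\Im z$ there, so $|\nabla(\chi_i\Phi)|\leq C$. Hence the eigenvalues of $-\Delta+V+q_\omega$ satisfy
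\begin{equation}\label{Phi}
\Bigl|\sum_j\Phi(\lambda_j)-\frac1{(2\pi)^d}\iint\Phi(|\xi|^2+V+q_\omega)\,dx\,d\xi\Bigr|\leq\mathcal R(t):=C\sum_{\eps_i\geq t/5}\eps_i\cD_i .
\end{equation}
Since $4\theta<d/\alpha-1$, it follows from \eqref{disc} that
\begin{equation}\label{ER}
\E\,\mathcal R(t)\leq Ct^{1-d/\alpha+4\theta}.
\end{equation}
The function $\mathcal R$ is monotone. The Chebyshev inequality and the Borel--Cantelli lemma along $t=2^{-l}$ show that, almost surely, $\mathcal R(t)=O(t^{1-d/\alpha+2\theta})$. Taking a countable family of intervals that exhausts $(0,\infty)$, we obtain one null set for all $a$ and $b$.

Now let $\chi^\pm$ be piecewise linear functions with $0\leq\chi^-\leq\mathbf 1_{(a,b)}\leq\chi^+\leq1$. We require that their slopes are at most $t^{-\theta}$, and that they differ only within distance $t^\theta$ of $a$ and $b$. Apply \eqref{Phi} to a constant multiple of $t^\theta\chi^\pm(\Re z)(\Im z-t)_+$. For bounded real $w$,
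$$
(2\pi)^{-d}\int\chi^\pm(|\xi|^2+w)\,d\xi=L_{a,b}+O(t^\theta+|w|).
$$
Moreover, $q_\omega$ is integrable, the set where $|V+q_\omega|>t$ lies in the ball $|x|\leq Ct^{-1/\alpha}$, and
\begin{equation}\label{ints}
\int_{|x|\leq Ct^{-1/\alpha}}\jx^{-\alpha}dx=O(t^{1-d/\alpha}),\qquad
\int_{|x|\leq Ct^{-1/\alpha}}\jx^{-2\alpha}dx=O(t^{1-d/\alpha+\theta}).
\end{equation}
Thus the sums of $\chi^\pm(\Re\lambda_j)(\Im\lambda_j-t)_+$ are both equal to
$$
L_{a,b}\int(\Im V-t)_+\,dx+O(t^{1-d/\alpha+\theta}).
$$
This proves part (2).

\medskip

{\it 4.} To prove part (1), fix $0<\eta<a/2$. For real $s$, consider the function
$$
\sin\frac{\pi(\Re z-s)}\eta\,\sinh\frac{\pi(\Im z-t)}\eta
$$
in the half-strip $s<\Re z<s+\eta$, $\Im z>t$. It is positive and harmonic there and vanishes on the boundary, so its extension by zero is subharmonic. Let $\Phi$ be one half of the integral of these extensions over $a-\eta<s<b$. Then $\Phi$ is subharmonic and
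$$
\Phi(z)=\chi(\Re z)\,\frac\eta\pi\sinh\frac{\pi(\Im z-t)_+}\eta,\qquad \mathbf 1_{(a,b)}\leq\chi\leq\mathbf 1_{(a-\eta,b+\eta)} .
$$
In particular $\Phi(z)\geq(\Im z-t)_+$ for $a<\Re z<b$.

The sum of $\Phi$ over the eigenvalues of $-\Delta+V+\zeta q_\omega$ is a subharmonic function of $\zeta\in\C$. Indeed, locally in $\zeta$ the relevant eigenvalues are those of an analytic family of matrices. So the sum is continuous, and it is subharmonic away from a discrete set of branch points, which is removable. The law of $q_\omega$ is invariant under multiplication by unimodular constants. The mean value inequality therefore gives
$$
\sum_j\Phi(\lambda_j(V))\leq\E\sum_j\Phi(\lambda_j(V+q_\omega)).
$$
For bounded $\Im z$ we have $|\nabla\Phi|\leq C_\eta$ and $\Phi\leq(\Im z-t)_++C_\eta(\Im z-t)_+^2$. By \eqref{Phi}, \eqref{ER} and \eqref{ints}, the right side is at most
$$
L_{a-\eta,b+\eta}\int(\Im V-t)_+\,dx+C_\eta t^{1-d/\alpha+\theta}.
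$$
Letting $t\to0$ and then $\eta\to0$, we obtain part (1).

\medskip

{\it 5.} Under the assumption of Corollary~\ref{count},
$$
|\{\Im V>s\}|=\Bigl(\frac1d\int_{S^{d-1}}v_+^{d/\alpha}+o(1)\Bigr)s^{-d/\alpha},\qquad s\to+0.
$$
The integral in part (2) is the integral of this function over $s>t$. The sum in part (2) is the integral over $s>t$ of the monotone function $\#\{j:a<\Re\lambda_j<b,\ \Im\lambda_j>s\}$. The monotone density theorem now gives the asymptotics of the latter function. Combining it with its analogue in the lower half-plane, we get the statement about \eqref{series}. $\Box$

\section{Proof of Theorem~\ref{semi}}

{\it 1.} We may assume that $h$ is small. The eigenvalues $E_j$ and the values of $|\xi|^2+V_\omega$ lie within distance $M_0=1+\sup_\omega\|V_\omega\|_\infty$ of $\R_+$. Cover the set
$$
\{z:\ t\leq\dist(z,\R_+)\leq M_0,\ |z|\leq h^{-2+\eta}\}
$$
by disks $|z-w_i|<t/8$ centered in it. We choose them with bounded overlap, and with a subordinate partition of unity having bounded gradients. For each $i$ put
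$$
\cE_i=1+|w_i|,\qquad R=\cE_i^{1/2}/h,\qquad z_0=w_i/\cE_i,\qquad\eps=t/(4\cE_i).
$$
The substitution $x=y/R$ turns $-h^2\Delta+V+q_{\omega'}$ into $\cE_i(-\Delta+\tilde V)$, where $\tilde V(y)=\cE_i^{-1}(V+q_{\omega'})(y/R)$.

We have $h^{-1}\leq R\leq Ch^{-2}$ and $\eps R\geq ch^{-\eta/2}\geq c'R^{\eta/4}$. Also $|\tilde V|\leq C\eps$ and $|\nabla\tilde V|\leq C\eps/R$. Hence \eqref{H1}--\eqref{H3} hold with $U=\tilde V$, $\kappa=\eta/10$ and a sufficiently large $A$ independent of $i$ and $h$.

Choose $k$ so that $\tau=2^{-k}R\in(\tau_0/2,\tau_0]$. Then $\phi(y/\tau-j)=\phi(2^kx-j)$. As before, the numbers $r_j=\cE_ir/c_{kj}$ satisfy $\sum_{j\in\cJ}r_j\leq1$. Let $\cD_i$ be the discrepancy of the rescaled potential $V_\omega$. By Proposition~\ref{prop} and \eqref{transfer},
$$
\E\,\cD_i\leq Ch^{-d+\kappa/4}\cE_i^{d/2-1}.
$$
Since $\sum_i\cE_i^{-1}\leq C\log(1/h)$, the random variable $Z=\sum_i\cE_i^{-d/2}\cD_i$ has expectation at most $Ch^{-d+\kappa/4}\log(1/h)$. Put $\theta=\kappa/10$. Then $Z\leq h^{-d+\theta}$ with probability at least $1-Ch^\theta$.

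The rescaling turns the phase space integral in $\cD_i$ into the one in the theorem. Using the partition of unity, we see that the difference to be estimated is at most $C\cE^{d/2}Z$. This proves Theorem~\ref{semi}.

\medskip

{\it 2.} We turn to Corollary~\ref{local}. Let $\sigma>d/2$ and $\gamma>1$. By scaling in $\xi$, the phase space integral of $F$ is at most $C\int|V_\omega|^{\gamma+d/2}dx$, so it is finite. By \eqref{DHK}, the eigenvalues with $\dist(E_j,\R_+)\leq t$ contribute at most
$$
t^{\gamma-1}\Sigma_{1,\sigma}(h)\leq Ct^{\gamma-1}h^{-d}.
$$
Fix $\sigma'\in(d/2,\sigma)$. The eigenvalues with $|E_j|\geq\cE$ contribute at most
$$
\cE^{\sigma'-\sigma}\Sigma_{\gamma+\sigma-\sigma',\sigma'}(h)\leq C\cE^{\sigma'-\sigma}h^{-d}.
$$
Theorem~\ref{semi} applies to $F$ smoothly cut off from these two regions. Letting $h\to0$, and then $t\to0$ and $\cE\to\infty$, we obtain (1).

Now let $\sigma\leq d/2$. Take a smooth dyadic partition of unity $\psi(2^{-l}|z|)$, with $\psi\geq0$ supported in $[1/2,2]$. Take also a Lipschitz cutoff $0\leq\chi\leq1$, equal to $1$ on $[2t,M_0]$ and to $0$ outside $[t,2M_0]$. Put
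$$
f_l(z)=F(z)\,\chi(\dist(z,\R_+))\,\psi(2^{-l}|z|).
$$
Then $|f_l|+|\nabla f_l|\leq C2^{-l\sigma}$. With probability at least $1-Ch^\theta$, Theorem~\ref{semi} applies to all $f_l$ with $1\leq2^{l+1}\leq h^{-2+\eta}$ and gives
$$
(2\pi h)^d\sum_jf_l(E_j)=\iint f_l(|\xi|^2+V_\omega)\,dx\,d\xi+O(h^\theta2^{l(d/2-\sigma)}).
$$
As $l\to\infty$, the double integral is at least
$$
(1-o(1))\int\psi(2^{-l}|\xi|^2)\,|\xi|^{-2\sigma}d\xi\int_{|\Im V_\omega|>2t}|\Im V_\omega|^{\gamma+\sigma}dx .
$$
Almost surely $\Im V_\omega\not\equiv0$. We sum over $l$ and use that $t$ and $\eta$ are arbitrarily small. This gives (2) and the lower bound in (3).

Finally, by Agmon's estimate \cite{Ag},
$$
\|\jx^{-1}(-\Delta-z)^{-1}\jx^{-1}\|\leq C|z|^{-1/2},\qquad|z|\geq1,\quad z\notin\R_+ .
$$
The function $\jx^2V_\omega$ is bounded uniformly in $\omega$. The Birman--Schwinger principle, applied with $z=E_j/h^2$, therefore gives $|E_j|\leq Ch^{-2}$. If $\gamma+\sigma>1+d/2$ and $\sigma'$ is slightly larger than $d/2$, then \eqref{DHK} yields
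$$
\Sigma_{\gamma,\sigma}(h)\leq Ch^{-2(\sigma'-\sigma)}\Sigma_{\gamma+\sigma-\sigma',\sigma'}(h)\leq Ch^{-d-2\sigma'+2\sigma}.
$$
Letting $\sigma'\to d/2$ gives the upper bound in (3). $\Box$

\end{document}
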